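\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\std}{\operatorname{std}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\QS}{\mathbb{Q}}
\newcommand{\Ex}{\operatorname{E}}
\newcommand{\Ent}{\operatorname{H}}
\newcommand{\FQSym}{\mathbf{FQSym}}
\newcommand{\Baxter}{\mathbf{Baxter}}
\newcommand{\eps}{\varepsilon}

\title{Robinson--Schensted correspondences beyond the plactic monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
In the plactic monoid, a permutation is determined by its class and the class
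of its inverse, and these two symbols are independent once a shape is fixed. We
ask which other plactic-like monoids have such a Robinson--Schensted
correspondence. Among monoids with finitely many relation patterns, we prove that
the plactic monoid is the only one with fewer than $c^n n!$ classes of
permutations for every $c>0$. Without the finiteness assumption, uniqueness
fails. We construct such a correspondence from any plactic-like monoid other than
the commutative one whose relations exchange adjacent letters. For every
$\theta\in[0,1/2]$, this gives a refinement of the Baxter congruence whose
typical class has $(n!)^{\theta+o(1)}$ elements. The value $1/2$ is optimal and
is that of the classical correspondence. We obtain uncountably many positive
self-dual Hopf algebras, each with a Littlewood--Richardson rule.

\medskip
\noindent\textbf{R\'esum\'e.}
Quels mono\"ides de type plaxique poss\`edent une correspondance de
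Robinson--Schensted compatible avec l'inversion\,? Nous montrons que le mono\"ide
plaxique est le seul qui soit d\'efini par un nombre fini de motifs de relations
et dont le nombre de classes soit inf\'erieur \`a $c^n n!$ pour tout $c>0$. Sans
hypoth\`ese de finitude, nous en construisons une infinit\'e non d\'enombrable,
raffinant la congruence de Baxter. La classe typique peut avoir
$(n!)^{\theta+o(1)}$ \'el\'ements pour tout $\theta\in[0,1/2]$. Chacun de ces
mono\"ides fournit une alg\`ebre de Hopf positive et autoduale.
\end{abstract}

\section{Introduction}

The plactic monoid~\cite{Knu70,LS81} is the model for a family of quotients of
the free monoid, each of which defines a Hopf subalgebra of the
Malvenuto--Reutenauer algebra $\FQSym$~\cite{MR95,Pri13}. Other members are the
hypoplactic monoid~\cite{Nov00}, the sylvester monoid~\cite{HNT05} and Giraudo's
Baxter monoid~\cite{Gir11}. They all come with insertion algorithms, but the
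classical correspondence~\cite{Sch61} has a property that these three lack. Its
$\QS$-symbol is the $\PS$-symbol of the inverse permutation~\cite{Sch63}, and any
two symbols of the same shape come from exactly one permutation. This property
is what turns the Hopf algebra of standard tableaux~\cite{PR95} into the
self-dual Hopf algebra of symmetric functions, with its Littlewood--Richardson
rule. We call a plactic-like congruence with this property a
\emph{Robinson--Schensted congruence}. Equality is a trivial example.

Two classical results suggest that the plactic congruence should be the only
serious example. Lascoux and Sch\"utzenberger derive Knuth's relations from the
commutation of two free Schur functions (\cite{LS81}; see~\cite{EP24} for a
complete proof). Zelevinsky~\cite{Zel81} shows that positive self-adjoint Hopf
algebras are built from symmetric functions. Neither result applies, because
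shapes need not commute and a permutation need not have the same shape as its
inverse. Fomin's theory~\cite{Fom95} yields many bijections of
Robinson--Schensted type, but does not require them to come from a monoid.
Equivalences generated by Knuth-like replacements are studied
in~\cite{LPRW12,Kus13}, mainly for patterns of length three. We know of no
earlier treatment of the question.

We prove a uniqueness theorem and two existence theorems. Write $h_n$ for the
number of classes of permutations of size $n$.
\begin{itemize}
\item A Robinson--Schensted congruence generated by relations of length at most
$k$ is the plactic congruence, or else $h_n\ge n!/(4k)^n$ for all $n$
(Theorem~\ref{thm:unique}).
\item For each $\theta\in[0,1/2]$ there is a Robinson--Schensted congruence, finer
than the Baxter congruence, for which the class of a uniform random permutation
has $(n!)^{\theta+o(1)}$ elements. No larger exponent is possible
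(Theorem~\ref{thm:typical}). For $\theta=1/2$ this is a new correspondence that
compresses almost every permutation as much as the classical one does, at the
level of exponents.
\item There is a Robinson--Schensted congruence, finer than the Baxter
congruence, with $(h_n/n!)^{1/n}\to0$ (Theorem~\ref{thm:count}). So the bound on
the length of the relations cannot be removed from the uniqueness theorem.
\end{itemize}
The existence theorems rest on a general construction
(Theorem~\ref{thm:core}). It is modelled on the commutation of Knuth and dual
Knuth moves (see~\cite{Hai92}): we keep exactly those relations that survive all
dual moves. The new correspondences are defined through their classes, and we do
not give insertion algorithms for them.

Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:finite}
proves uniqueness. The general construction occupies Section~\ref{sec:core}. It
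is applied in Section~\ref{sec:new}, where the classes are estimated by
probabilistic arguments. Section~\ref{sec:hopf} draws the consequences for Hopf
algebras.

\section{Preliminaries}\label{sec:prelim}

\subsection{Permutations}
A permutation $\sigma\in\Sn_n$ is written as the word $\sigma_1\cdots\sigma_n$.
For a word $u$ with distinct letters, $\std(u)$ is the permutation whose letters
are in the same relative order. With $s_i=(i,i+1)$, the product $\sigma s_p$
exchanges the letters in positions $p,p+1$, and $s_j\sigma$ exchanges the letters
$j,j+1$. For an interval $I$ of values, $\sigma|_I$ is the standardized subword
formed by the letters in $I$. For an interval $F$ of positions, $\sigma[F]$ is the
standardized factor on $F$. Inversion exchanges the two operations:
$(\sigma|_I)^{-1}=\sigma^{-1}[I]$.

\subsection{Plactic-like congruences}

\begin{Definition}
A \emph{plactic-like congruence} is an equivalence relation $\equiv$ on each
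$\Sn_n$ such that:
\begin{itemize}
\item[(C1)] if $xuy$ and $xvy$ are permutations and $\std(u)\equiv\std(v)$, then
$xuy\equiv xvy$;
\item[(C2)] if $\sigma\equiv\tau$, then $\sigma|_I\equiv\tau|_I$ for every
interval $I$.
\end{itemize}
It is \emph{generated in degree at most $k$} if, as an equivalence relation, it is
generated by the instances of (C1) with $|u|\le k$.
\end{Definition}

These are the traces on permutations of the congruences of the free monoid that
are compatible with destandardization and with restriction to alphabet intervals
in the sense of~\cite{Gir11}. Indeed, one extends $\equiv$ by declaring two words
equivalent when they have the same content and equivalent standardizations.

The \emph{plactic congruence} is generated by Knuth's relations
\[
\text{(K1)}\quad 132\equiv312, \qquad\qquad \text{(K2)}\quad 213\equiv231 .
\]
The \emph{Baxter congruence} is generated by the exchange of two adjacent letters
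$a<c$ whenever some earlier letter and some later letter both lie in $(a,c)$.

By (C1), the class of a permutation of size $m+n$ is determined by the set of its
first $m$ letters and the classes of its standardized prefix and suffix. Hence
\begin{equation}\label{eq:submult}
\frac{h_{m+n}}{(m+n)!}\le\frac{h_m}{m!}\cdot\frac{h_n}{n!}.
\end{equation}

\subsection{Robinson--Schensted congruences}
Write $\sigma\equiv'\tau$ when $\sigma^{-1}\equiv\tau^{-1}$. Let $\PS(\sigma)$ be
the $\equiv$-class of $\sigma$ and $\QS(\sigma)$ its $\equiv'$-class. Thus
$\QS(\sigma)$ consists of the inverses of the elements of $\PS(\sigma^{-1})$.

\begin{Definition}
A plactic-like congruence is a \emph{Robinson--Schensted congruence} if:
\begin{itemize}
\item[(RS1)] $\sigma\equiv\tau$ and $\sigma\equiv'\tau$ imply $\sigma=\tau$;
\item[(RS2)] whenever $\sigma\equiv\tau$ and $\sigma\equiv'\sigma'$, there is
$\tau'$ with $\sigma'\equiv\tau'$ and $\tau\equiv'\tau'$.
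\end{itemize}
Its \emph{shapes} are the classes of the equivalence generated by $\equiv$ and
$\equiv'$.
\end{Definition}

The two axioms say that $\sigma\mapsto(\PS(\sigma),\QS(\sigma))$ is a bijection
from $\Sn_n$ onto the pairs made of an $\equiv$-class and an $\equiv'$-class
lying in the same shape. Inversion induces an involution
$\lambda\mapsto\lambda^*$ on shapes. If $f_\lambda$ is the number of
$\equiv$-classes in $\lambda$, then each of them has $f_{\lambda^*}$ elements, and
\[
n!=\sum_\lambda f_\lambda f_{\lambda^*}.
\]
The plactic congruence is a Robinson--Schensted
congruence~\cite{Sch61,Sch63,Knu70}. Its shapes correspond to partitions, and
each of its classes contains exactly one involution. Axiom (RS1) forces
$h_n\ge\sqrt{n!}$. This excludes the hypoplactic, sylvester and Baxter
congruences, which have exponentially many classes.

\section{Congruences generated in bounded degree}\label{sec:finite}

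Suppose that $12\not\equiv21$. By (C2), the letters $i$ and $i+1$ then appear in
the same order in equivalent permutations. So (K1) and (K2) are the only possible
nontrivial relations in degree $3$.

\begin{Proposition}\label{prop:tent}
Let $\equiv$ be a plactic-like congruence generated in degree at most $k$. If it
satisfies neither {\rm(K1)} nor {\rm(K2)}, then $h_n\ge n!/(4k)^n$ for all $n$.
\end{Proposition}

\begin{proof}
The relation $12\equiv21$ would imply (K1), so $\equiv$ is equality in degrees at
most $3$. By (C2), any two letters that differ by at most $2$ appear in the same
order in equivalent permutations. Call a permutation \emph{slow} if its adjacent
letters differ by at most $2$. A slow permutation is then alone in its class.
Standardized factors of slow permutations are slow.

Put $m=2k-1$. Call a word of length $m$ a \emph{peak} if it standardizes to the
slow permutation $1\,3\,5\cdots m\cdots6\,4\,2$, and a \emph{valley} if it
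standardizes to the complement of this permutation. For $n=2mt$, consider the
permutations $T_1V_1\cdots T_tV_t$ in which the $T_i$ are peaks on letters greater
than $n/2$ and the $V_i$ are valleys on the remaining letters. Such a word changes
direction only at the central letters of the $T_i$ and $V_i$. Every factor of
length at most $k$ is therefore monotone or lies inside one $T_i$ or $V_i$, so its
standardization is slow. No generating relation changes the permutation, which is
thus alone in its class. Counting these permutations gives
\[
h_n\ge\left(\frac{(mt)!}{(m!)^t}\right)^2\ge\frac{n!}{2^nm^n}\ge\frac{n!}{(4k)^n}.
\]
For arbitrary $n$, apply this to $2mn$ and use
$h_{2mn}/(2mn)!\le(h_n/n!)^{2m}$, which follows from~\eqref{eq:submult}.
\end{proof}

\begin{Theorem}\label{thm:unique}
Let $\equiv$ be a Robinson--Schensted congruence generated in degree at most $k$.
Then either $\equiv$ is the plactic congruence, or $h_n\ge n!/(4k)^n$ for all $n$.
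\end{Theorem}

\begin{proof}
By (RS1), $12\not\equiv21$. By Proposition~\ref{prop:tent} we may assume that a
Knuth relation holds.

If (K1) holds, then $132\equiv312$ and $132\equiv'231$. Axiom (RS2) gives $\tau'$
with $231\equiv\tau'$ and $312\equiv'\tau'$. The first condition forces
$\tau'\in\{213,231\}$ and the second forces $\tau'\in\{213,312\}$. So
$\tau'=213$, and (K2) holds. If (K2) holds, the same argument applied to
$213\equiv231$ and $213\equiv'312$ gives (K1). Thus every $\equiv$-class is a
union of plactic classes.

If an $\equiv$-class contained two plactic classes, it would contain two distinct
involutions. These would be related by both $\equiv$ and $\equiv'$, contradicting
(RS1).
\end{proof}

\begin{Remark}
The Sch\"utzenberger involution (reversal followed by complementation) exchanges
(K1) and (K2). So Proposition~\ref{prop:tent} also gives a gap theorem. If a
plactic-like congruence is compatible with this involution and is generated in
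degree at most $k$, then either it is coarser than or equal to the plactic
congruence, or $h_n\ge n!/(4k)^n$. In particular, the Baxter congruence is not
generated in bounded degree.
\end{Remark}

\section{The core of an envelope}\label{sec:core}

\subsection{Definition and first properties}
An \emph{edge} is a pair $e=\{\sigma,\sigma s_p\}=\{uacv,ucav\}$, where $a<c$ are
the exchanged letters. Applying the operations of Section~\ref{sec:prelim} to both
ends gives an edge $e[F]$ for $F\supseteq\{p,p+1\}$ and an edge $e|_I$ for
$I\supseteq[a,c]$. The inverse of an edge is a pair of the form
$\{\sigma,s_j\sigma\}$. For a set $U$ of edges, $U^{-1}$ is the set of their
inverses.

\begin{Definition}
An \emph{envelope} is a set $U$ of edges such that:
\begin{itemize}
\item[(E1)] if $e[F]\in U$ for some $F$, then $e\in U$;
\item[(E2)] if $e\in U$, then $e|_I\in U$ for all intervals $I\supseteq[a,c]$;
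\item[(E3)] $\{12,21\}\notin U$.
\end{itemize}
We write $\sigma\equiv_U\tau$ if $\sigma$ and $\tau$ are joined by a path of edges
of $U$.
\end{Definition}

The relation $\equiv_U$ is a plactic-like congruence. Indeed, (E1) gives (C1), and
(E2) gives (C2) because the two ends of an edge have the same restriction to an
interval that misses $a$ or $c$. By (E2) and (E3), no edge of $U$ exchanges
consecutive values. Conversely, the edges that join equivalent permutations of a
plactic-like congruence with $12\not\equiv21$ form an envelope.

\begin{Definition}
Fix an envelope $U$ and a position $p$. Say that $\sigma$ and $s_j\sigma$ are
\emph{$p$-linked} if $\{\sigma,s_j\sigma\}$ or $\{\sigma s_p,s_j\sigma s_p\}$
belongs to $U^{-1}$. Let $O_p(\sigma)$ be the set of permutations reached from
$\sigma$ by chains of $p$-links. The \emph{core} of $U$ is
\[
U^\circ:=\bigl\{\{\sigma,\sigma s_p\} :
\{\tau,\tau s_p\}\in U\text{ for all }\tau\in O_p(\sigma)\bigr\}.
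\]
\end{Definition}

Since $O_p(\sigma s_p)=O_p(\sigma)s_p$, the condition does not depend on the chosen
end of the edge. Clearly $U^\circ\subseteq U$. In the next lemma, $p'$ denotes the
position that corresponds to $p$ in the smaller permutation.

\begin{Lemma}\label{lem:transport}
\begin{itemize}
\item[\rm(i)] If $F\supseteq\{p,p+1\}$ and $\tau\in O_p(\sigma)$, then
$\tau[F]\in O_{p'}(\sigma[F])$.
\item[\rm(ii)] If $I$ contains $\sigma_p$ and $\sigma_{p+1}$, then every element of
$O_{p'}(\sigma|_I)$ equals $\tau|_I$ for some $\tau\in O_p(\sigma)$ in which the
letters of $I$ occupy the same set of positions as in $\sigma$.
\end{itemize}
\end{Lemma}

\begin{proof}
It suffices to consider one link.

(i) Suppose the link exchanges the letters $j,j+1$. If one of them lies outside
the factor on $F$, the standardized factor does not change. Otherwise, apply (E2)
to the inverse permutations, for which $F$ is an interval of values. This shows
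that the two standardized factors are $p'$-linked.

(ii) A link at $\sigma|_I$ exchanges two consecutive letters of $I$. By (E1),
applied to the inverse permutations, exchanging the same two letters in $\sigma$
is a $p$-link.
\end{proof}

\begin{Proposition}\label{prop:coreenv}
The core $U^\circ$ is an envelope.
\end{Proposition}

\begin{proof}
Let $e=\{\sigma,\sigma s_p\}$. Suppose $e[F]\in U^\circ$ and let
$\tau\in O_p(\sigma)$. By Lemma~\ref{lem:transport}(i), the edge
$\{\tau,\tau s_p\}[F]$ lies in $U$, so $\{\tau,\tau s_p\}\in U$ by (E1). Hence
$e\in U^\circ$.

Now suppose $e\in U^\circ$. By Lemma~\ref{lem:transport}(ii), every edge that has
to be tested for $e|_I$ is the restriction of an edge of $U$, so it lies in $U$ by
(E2). Hence $e|_I\in U^\circ$. Condition (E3) is inherited from $U$.
\end{proof}

\subsection{Validity of the correspondence}

\begin{Theorem}\label{thm:core}
For every envelope $U$, the relation $\equiv_{U^\circ}$ is a Robinson--Schensted
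congruence.
\end{Theorem}

\begin{proof}
We first prove a square property. Suppose that
$\{\sigma,\sigma s_p\}\in U^\circ$ and
$\{\sigma,s_j\sigma\}\in(U^\circ)^{-1}$. Then $s_j\sigma\in O_p(\sigma)$, so
$\{s_j\sigma,s_j\sigma s_p\}\in U^\circ$. The same argument applied to
$\sigma^{-1}$ gives $\{\sigma s_p,s_j\sigma s_p\}\in(U^\circ)^{-1}$.

We now keep track of individual points. Let $X$ be a set of $n$ points. A
\emph{state} is a pair $(\pi,\nu)$ of bijections $X\to\{1,\dots,n\}$, giving the
position and the value of each point. Its permutation is $\nu\pi^{-1}$. A
\emph{horizontal step} replaces $\pi$ by $s_p\pi$, and is allowed if the two
permutations form an edge of $U^\circ$. A \emph{vertical step} replaces $\nu$ by
$s_j\nu$, and is allowed if the two permutations form an element of
$(U^\circ)^{-1}$.

By the square property, an allowed step of one kind does not change the set of
allowed steps of the other kind. The connected component $K$ of a state
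$(\pi_0,\nu_0)$ is therefore a product $A\times B$, where $A$ is reached by
horizontal steps and $B$ by vertical steps. Within $K$, the allowed horizontal
steps depend only on $\pi$, and the allowed vertical steps only on $\nu$. This
proves (RS2).

Next, no pair of points $x,y$ is exchanged both by a horizontal step and by a
vertical step of $K$. Suppose that these steps occurred at $\pi\in A$ and at
$\nu\in B$. At the state $(\pi,\nu)$, an edge of $U$ would then exchange two
consecutive values, which is impossible. Consequently:
\begin{equation}\label{eq:oneorder}
\text{for $x\ne y$, the order of their positions or of their values is constant on $K$.}
\end{equation}

To prove (RS1), let $\sigma=\nu_0\pi_0^{-1}$ be related to $\tau$ by both
equivalences. Then $K$ contains states $(\pi,\nu_0)$ and $(\pi_0,\nu)$ whose
permutation is $\tau$. Put $g=\pi^{-1}\pi_0$, so that
$(\pi g,\nu_0g)=(\pi_0,\nu)$. Relabelling the points by $g$ preserves the
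permutation of each state, hence preserves allowed steps. It sends one state of
$K$ into $K$, so it maps $K$ onto itself.

Suppose that $gx\ne x$ for some point $x$. By~\eqref{eq:oneorder}, one of the two
orders between $x$ and $gx$ is constant on $K$. Say it is the order of positions;
the other case is identical. Since $\pi_0g^i\in A$ for all $i$, the sequence
\[
\pi_0(x),\ \pi_0(gx),\ \pi_0(g^2x),\ \dots
\]
is strictly monotone. This is impossible, as $g$ has finite order. So $g$ is the
identity, $\pi=\pi_0$ and $\tau=\sigma$.
\end{proof}

\begin{Remark}\label{rem:local}
Let $V$ be the set of edges whose two neighbouring letters, in positions $p-1$ and
$p+2$, both lie in $(a,c)$. It is an envelope, and $\equiv_V$ is generated by the
two shortest Baxter relations
\[
2143\equiv2413,\qquad 3142\equiv3412 .
\]
A link exchanges letters at distance at least $3$. It can therefore change the
pattern on positions $p-1,\dots,p+2$ only by exchanging the two neighbours, which
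both stay in $(a,c)$. Hence $V^\circ=V$, and these two relations define a
Robinson--Schensted congruence. In degree $4$, its only shape with more than one
element is $\{2143,2413,3142,3412\}$. These are the permutations that Giraudo uses
to show that the natural map from $\Baxter$ to its dual is not
injective~\cite[Section~6]{Gir11}.
\end{Remark}

\section{New Robinson--Schensted correspondences}\label{sec:new}

A large envelope has many links, and may then have a small core. To obtain a large
core, we use envelopes that allow almost every exchange but leave rare barriers in
place.

\subsection{Envelopes with barriers}
For a word $w$ with distinct letters, let $\ell(w)$ be the length of its longest
increasing suffix and $\ell'(w)$ the length of its longest increasing prefix. Both
are set to $\infty$ if $w$ is increasing or empty.

\begin{Definition}
Let $r$ be a nondecreasing function from the positive integers to themselves. The
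set $U_r$ consists of the edges $\{uacv,ucav\}$ such that
\begin{equation}\label{eq:Ur}
\ell(u|_I)+\ell'(v|_I)<r(c-a)\qquad\text{for every interval }I\supseteq[a,c].
\end{equation}
\end{Definition}

\begin{Lemma}\label{lem:Ur}
The set $U_r$ is an envelope, and $\equiv_{U_r}$ is finer than the Baxter
congruence.
\end{Lemma}

\begin{proof}
Suppose that~\eqref{eq:Ur} holds for a factor. The two lengths are then finite, so
they do not change when letters are added outside the factor. The number $c-a$ can
only increase. This gives (E1). Restricting to $I\supseteq[a,c]$ preserves $c-a$
and leaves fewer intervals to test, which gives (E2). Finally, taking $I=[a,c]$
in~\eqref{eq:Ur} shows that both $u$ and $v$ contain a letter of $(a,c)$. This
gives (E3) and the last claim.
\end{proof}

Thus $\equiv_{U_r^\circ}$ is a Robinson--Schensted congruence finer than the Baxter
congruence. A \emph{barrier} of $\sigma\in\Sn_n$ is an interval of at least
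$r(n)+2$ values that appear in $\sigma$ in increasing order.

\begin{Lemma}\label{lem:barrier}
Let $\sigma\in\Sn_n$.
\begin{itemize}
\item[\rm(i)] No edge of $U_r$ at $\sigma$ moves a letter belonging to an
increasing factor of length at least $r(n)+2$.
\item[\rm(ii)] Let $J$ be a barrier of $\sigma$ that does not contain both
$\sigma_p$ and $\sigma_{p+1}$. If $\sigma_q<\min J$ and $\max J<\sigma_{q'}$, then
$\tau_q<\tau_{q'}$ for all $\tau\in O_p(\sigma)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) If an edge moves a letter of the factor, at least $r(n)$ other letters of the
factor lie in an increasing suffix of $u$ or an increasing prefix of $v$.
So~\eqref{eq:Ur} fails for $I=[1,n]$.

(ii) The interval $J$ is a barrier of both $\sigma$ and $\sigma s_p$. By (i)
applied to their inverses, a $p$-link at $\sigma$ exchanges letters $j,j+1$ that
are not in $J$. These two letters lie on the same side of $J$. So the hypotheses
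still hold after the link, and we conclude by induction.
\end{proof}

\subsection{The size of a typical class}

\begin{Theorem}\label{thm:typical}
For every $\theta\in[0,1/2]$ there is a Robinson--Schensted congruence, finer than
the Baxter congruence, such that for $\sigma$ uniform in $\Sn_n$,
\[
\frac{\log|\PS(\sigma)|}{n\log n}\longrightarrow\theta\qquad\text{in probability.}
\]
For no Robinson--Schensted congruence does this hold with $\theta>1/2$.
\end{Theorem}

The last assertion is immediate. The product $|\PS(\sigma)|\,|\QS(\sigma)|$ is the
cardinality of a shape, hence at most $n!$, and its two factors have the same
distribution. The plactic congruence has $\theta=1/2$, since it has only
$e^{O(\sqrt n)}$ shapes and all of them satisfy $\lambda^*=\lambda$.

For $\theta=0$ we take equality. For the rest of this subsection, fix
$\theta\in(0,1/2]$ and $\eps\in(0,\theta/10)$, and put
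\[
r(m):=\min\{r\ge1: r!\ge m^\theta\}.
\]
We show that $\equiv_{U_r^\circ}$ has the required property. We have
$r(n)=O(\log n/\log\log n)$. Hence $C^{r(n)}=n^{o(1)}$ for every constant
$C\ge1$, and $(r(n)+2)!=n^{\theta+o(1)}$.

Disjoint factors of a uniform permutation have independent patterns. So, with
probability $1-O(1/n)$,
\begin{equation}\label{eq:dense}
\begin{gathered}
\text{every interval of at least $n^{\theta+\eps}/2$ positions contains}\\
\text{an increasing factor of length $r(n)+2$.}
\end{gathered}
\end{equation}
By inversion, with probability $1-O(1/n)$ every interval of at least
$n^{\theta+\eps}/2$ values contains a barrier.

\begin{Lemma}\label{lem:edge}
For $n$ large and $n/\log n\le p\le n-n/\log n$,
\[
\Pr\bigl(\{\sigma,\sigma s_p\}\notin U_r^\circ\bigr)\le n^{-\theta+3\eps}.
\]
\end{Lemma}

\begin{proof}
Write $\sigma=\std(\xi_1\cdots\xi_n)$, with the $\xi_q$ independent and uniform on
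$[0,1]$. Let $\alpha<\beta$ be the two numbers $\xi_p,\xi_{p+1}$, and put
\[
g=\beta-\alpha,\qquad\delta=n^{\theta-1+\eps}.
\]
The density of $g$ is at most $2$. Since $\theta\le1/2$, the event
$g<n^\eps\delta$ has probability at most $2n^{-\theta+2\eps}$. We assume from now
on that $g\ge n^\eps\delta$. By Chernoff's bound and the remark
after~\eqref{eq:dense}, we may also assume the following, at a cost of $O(1/n)$ in
probability.
\begin{itemize}
\item Every subinterval of $[0,1]$ of length $t\ge\delta$ contains at least $tn/2$
of the $\xi_q$.
\item Every subinterval of length $\delta$ contains all the $\xi_q$ that correspond
to some barrier of $\sigma$.
\item On each side of $\{p,p+1\}$, at least $r(n)$ positions $q$ satisfy
$\xi_q\in(\alpha+\delta,\beta-\delta)$.
\end{itemize}
As $g>\delta$, none of the barriers in the second item contains both $\sigma_p$ and
$\sigma_{p+1}$. Lemma~\ref{lem:barrier}(ii) then gives
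\begin{equation}\label{eq:stable}
\xi_{q'}-\xi_q>\delta\quad\Longrightarrow\quad
\tau_q<\tau_{q'}\ \text{ for all }\tau\in O_p(\sigma).
\end{equation}

Suppose that $\{\tau,\tau s_p\}=\{uacv,ucav\}$ is not in $U_r$ for some
$\tau\in O_p(\sigma)$. By~\eqref{eq:stable}, every position with
$\xi_q\in(\alpha+\delta,\beta-\delta)$ carries in $\tau$ a letter of $(a,c)$.
Hence $c-a\ge gn/4$. Put $s=r(\lceil gn/4\rceil)\le r(n)$. There is an interval
$I\supseteq[a,c]$ with $\ell(u|_I)+\ell'(v|_I)\ge s$, and both $u|_I$ and $v|_I$
have at least $s$ letters. So there are $i,j\ge0$ with $i+j=s$ such that the last
$i$ letters of $u|_I$ are increasing and the first $j$ letters of $v|_I$ are
increasing.

Let $Z$ be the set of the positions of these $s$ letters. Let $[m,M]$ be the
smallest interval containing $\alpha$, $\beta$ and the $\xi_q$ for $q\in Z$. Call a
position \emph{skipped} if it is not in $Z\cup\{p,p+1\}$ but lies between two
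elements of this set. The letters of $\tau$ at skipped positions are not in $I$.
So~\eqref{eq:stable} implies:
\begin{itemize}
\item[(a)] if $q<q'$ are elements of $Z$ on the same side of $p$, then
$\xi_q\le\xi_{q'}+\delta$;
\item[(b)] no skipped position $q$ has $\xi_q\in(m+\delta,M-\delta)$.
\end{itemize}
These two conditions no longer involve $\tau$. We bound the probability that some
$Z$ satisfies them, given $\xi_p$ and $\xi_{p+1}$.

Choose $t=2^kg$ with $t\le M-m<2t$. There are at most $1+\log_2n$ possible values
of $k$. Fix $k$, $i$ and $j$. The numbers $\xi_q$, $q\in Z$, lie in
$[\beta-2t,\alpha+2t]$, an interval of length at most $4t$. Adding $h\delta$ to the
$h$-th of them makes each of the two groups in (a) weakly increasing. Since
$s\delta\le t$, the possible vectors $(\xi_q)_{q\in Z}$ fill a volume of at most
$(5t)^s/(i!\,j!)$.

Given this vector, each skipped position satisfies (b) with probability at most
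$1-t/2$, independently. The set $Z$ is determined by $s$ numbers of consecutive
skipped positions. Summing over these numbers contributes a factor of at most
$(2/t)^s$. The conditional probability is therefore at most
\[
(1+\log_2n)\sum_{i+j=s}\frac{10^s}{i!\,j!}
=(1+\log_2n)\frac{20^s}{s!}\le n^{o(1)}(gn)^{-\theta}.
\]
Integrating over $g$ gives $n^{-\theta+o(1)}$. Adding the probabilities of the
discarded events proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
On the event~\eqref{eq:dense}, Lemma~\ref{lem:barrier}(i) shows that the increasing
factors of length $r(n)+2$ stay fixed throughout the class. Each letter is then
confined to at most $n^{\theta+\eps}$ positions. Hence
\begin{equation}\label{eq:upper}
\Pr\bigl(\log|\PS(\sigma)|\le(\theta+\eps)\,n\log n\bigr)\longrightarrow1 .
\end{equation}

For the lower bound, let $D=\lfloor n^{\theta-4\eps}\rfloor$. Moving the letter in
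position $p$ to the right by $D$ places uses $D$ edges. Each of them starts from a
uniformly distributed permutation. By Lemma~\ref{lem:edge}, for all but $o(n)$
positions $p$, these edges all lie in $U_r^\circ$ with probability at least
$1-n^{-\eps}$.

Let $\sigma_{-j}$ be the word $\sigma$ with the letter $j$ deleted. Let $N_j$ be
the number of $\tau\in\PS(\sigma)$ with $\tau_{-j}=\sigma_{-j}$. We have shown that
\begin{equation}\label{eq:mobile}
\sum_j\Ex\log N_j\ge(1-o(1))\,n\log D .
\end{equation}

We combine these one-letter moves by an entropy argument in the style of
Han~\cite{Han78}. Write $\Ent$ for Shannon entropy, $\PS$ for $\PS(\sigma)$, and
$\sigma_{\le j}$ for $\sigma|_{[1,j]}$. Since $\sigma_{\le j-1}$ is a function of
$\sigma_{-j}$, the chain rule gives
\begin{align*}
\Ex\log|\PS|=\Ent(\sigma\mid\PS)
&=\sum_j\Ent(\sigma_{\le j}\mid\sigma_{\le j-1},\PS)
\ \ge\ \sum_j\Ent(\sigma_{\le j}\mid\sigma_{-j},\PS)\\
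&\ge\sum_j\bigl(\Ent(\sigma\mid\sigma_{-j},\PS)
-\Ent(\sigma\mid\sigma_{-j},\sigma_{\le j})\bigr).
\end{align*}
The first term in the last sum is $\Ex\log N_j$. The second is $\Ex\log M_j$, where
$M_j-1$ counts the letters larger than $j$ that are not separated from $j$ by a
letter smaller than $j$. Each larger letter has this property with probability
$2/(j+1)$, so $\Ex M_j\le2n/j$. By Jensen's inequality,
\[
\sum_j\Ex\log M_j\le\sum_j\log(2n/j)\le n\log(2e).
\]
With~\eqref{eq:mobile}, this gives
$\Ex\log|\PS(\sigma)|\ge(\theta-4\eps-o(1))\,n\log n$.

The ratio $\log|\PS(\sigma)|/(n\log n)$ lies in $[0,1]$, and $\eps$ is arbitrarily
small. The lower bound on its mean and~\eqref{eq:upper} together give convergence
in probability to $\theta$.
\end{proof}

\subsection{The number of classes}
Theorem~\ref{thm:typical} gives little control of $h_n$, because exceptional
permutations may account for most classes. To bound $h_n$ we let $r$ grow much more
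slowly, and we look for barriers in factors of many different lengths.

Fix integers $K\ge2$ and $b\ge4$, and let $N=bK^S$. For $0\le s\le S$, cut the
positions $1,\dots,N$ into consecutive \emph{blocks of level $s$}, of length
$bK^s$. A block of level $s\ge1$ has $K$ \emph{children} of level $s-1$, numbered
from left to right. Given $\sigma\in\Sn_N$, the \emph{code} of such a block is
obtained by listing its letters in increasing order and replacing each by the
number of its child. A permutation is determined by its codes and by its patterns
on the blocks of level $0$, and these data can be chosen freely. So for uniform
$\sigma$ the codes are independent, and each is uniform among the words in which
$1,\dots,K$ occur equally often.

A \emph{pair} will mean two positions in the same block of level $0$. A pair is
\emph{split at level $s$} if, in the code of its block of level $s$, the part lying
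strictly between its two letters contains the factor
\[
W=1\,2\cdots K\,K\cdots2\,1 .
\]

\begin{Lemma}\label{lem:split}
Fix $K$, $b$ and $\eta,\eps\in(0,1)$. For all large $S$, the following holds with
probability at least $1-\eps^N$: there is a level $s\ge1$ at which all but at most
$\eta N$ pairs are split.
\end{Lemma}

\begin{proof}
Choose $\gamma>0$ with $2(8\gamma b^2)^{\eta/(2b^2)}\le\eps/2$. We consider only
levels whose block length $m$ satisfies $\gamma m\ge1$.

Call a pair \emph{close} at a level if fewer than $\gamma m$ letters of its block
lie between its two letters in value. If more than $\eta N/2$ pairs are close, then
some $t=\lceil\eta N/(2b^2)\rceil$ close pairs lie in distinct blocks of level $0$.
There are at most $2^Nb^{2t}$ choices for these pairs. Reveal their ranks in their
blocks one at a time. At least $m/2$ ranks always remain available, since $b\ge4$,
and at most $4\gamma m$ of them make the current pair close. So each choice has
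probability at most $(8\gamma)^t$. The probability that some level has more than
$\eta N/2$ close pairs is thus at most $S(\eps/2)^N\le\eps^N/2$.

Call a block \emph{poor} if its code has a factor of length $\lceil\gamma m\rceil$
that avoids $W$. A word of $m$ independent uniform letters has equal content with
probability at least $(m+1)^{-K}$. So a block is poor with probability at most
\[
m(m+1)^K\bigl(1-K^{-2K}\bigr)^{\lfloor\gamma m/(2K)\rfloor}\le2^{-cm}
\]
for $m$ large, where $c>0$ depends only on $K$ and $\gamma$. Put
$\eta'=\eta/(2b)$. At every level beyond some $s_0$ independent of $S$, the poor
blocks cover more than $\eta'N$ positions with probability at most
\[
2^{N/m}\,2^{-c\eta'N}\le2^{-c\eta'N/2}.
\]
Different levels are independent. For $S$ large, the probability that this happens
at all levels from $s_0$ to $S$ is therefore at most $\eps^N/2$.

Outside the two events, there is a level with at most $\eta N/2$ close pairs and at
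most $\eta N/2$ pairs in poor blocks. Every other pair is split at that level.
\end{proof}

\begin{Lemma}\label{lem:stage}
Given integers $m_0,R_0\ge1$ and $\eta\in(0,1)$, there are $R\ge R_0$ and $N>m_0$
with the following property. If $r$ is nondecreasing and $r(m)=R$ for
$m_0<m\le N$, then $\equiv_{U_r^\circ}$ has at most $(20\eta)^NN!$ classes in
$\Sn_N$.
\end{Lemma}

\begin{proof}
Choose $b\ge\max(4,1/\eta)$, $K\ge\max(m_0,4/\eta)$ and $\eps_1>0$ with
$2\eps_1^\eta\le\eta$. Apply Lemma~\ref{lem:split} with $K,b,\eta,\eps_1$, and call
the resulting size $R$. We may take $R\ge R_0$. Call a permutation of size $R$
\emph{regular} if it satisfies the conclusion of that lemma, and fix for it a level
that witnesses this.

In a regular permutation, call a position $p$ \emph{guarded} if $\{p,p+1\}$ is a
pair, is split at the fixed level, and does not lie in one of the first two or last
two children of its block of that level. At most $R/b+\eta R+4R/K\le3\eta R$
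positions are not guarded. Let $p$ be guarded, with letters $a<c$ in positions $p$
and $p+1$. The second half of $W$ provides a decreasing subword of $K$ letters of
$(a,c)$, with at least two letters on each side of $\{p,p+1\}$.

Apply Lemma~\ref{lem:split} again, now with the parameters $R+2$, $R$, $\eta/R$,
$\eta$ in place of $K,b,\eta,\eps$. Call the resulting size $N$, taken larger than
$m_0$ and $1/\eta$. Call the new blocks of level $0$ \emph{cells}; they have length
$R$. The patterns on the cells are independent. So the probability that more than a
fraction $\eta$ of them are not regular is at most
$2^{N/R}\eps_1^{\eta N}\le\eta^N$. Hence all but $2\eta^NN!$ permutations
$\sigma\in\Sn_N$ have both of the following properties:
\begin{itemize}
\item at most a fraction $\eta$ of the cells are not regular;
\item at some level $s$, at most a fraction $\eta$ of the cells contain a pair that
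is not split.
\end{itemize}

Take such a $\sigma$, a regular cell all of whose pairs are split at level $s$, and
a position $p$ that is guarded in this cell. We claim that
$\{\sigma,\sigma s_p\}\in U_r^\circ$. Let $F$ be the block of level $s$ containing
the cell. By the first half of $W$, any two letters of the cell are separated in
$\sigma[F]$ by $R+2$ consecutive values appearing in increasing order. These values
form a barrier, because $r(|F|)\le R$. They lie in distinct children, so they do
not include both letters of the edge. By Lemmas~\ref{lem:transport}(i)
and~\ref{lem:barrier}(ii), every $\tau\in O_p(\sigma)$ has the same pattern on the
cell as $\sigma$.

Write $\{\tau,\tau s_p\}=\{uacv,ucav\}$. The decreasing subword is still present in
$\tau$, so $c-a>K\ge m_0$ and $r(c-a)=R$. For every $I\supseteq[a,c]$, the words
$u|_I$ and $v|_I$ each contain an inversion lying inside the cell. Hence
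$\ell(u|_I)+\ell'(v|_I)<R$. This proves the claim.

So $\sigma$ has at most $5\eta N$ positions $p$ with
$\{\sigma,\sigma s_p\}\notin U_r^\circ$. If $\sigma$ is the lexicographically
smallest element of its class, all its descents are among these positions. At most
$(d+1)^N$ permutations have at most $d$ descents. Therefore
\[
h_N\le2\eta^NN!+(6\eta N)^N\le(20\eta)^NN!. \qedhere
\]
\end{proof}

\begin{Theorem}\label{thm:count}
There is a Robinson--Schensted congruence, finer than the Baxter congruence, such
that $(h_n/n!)^{1/n}\to0$.
\end{Theorem}

\begin{proof}
Define $r$ in stages, starting from $r(1)=1$. At stage $k\ge2$, the function is
defined on some interval $[1,m_0]$. Apply Lemma~\ref{lem:stage} with
$R_0=r(m_0)$ and $\eta=1/k$, and extend $r$ by the value $R$ up to $N$. The final
function $r$ gives $h_N/N!\le(20/k)^N$ for the $N$ of stage $k$.
By~\eqref{eq:submult}, $\limsup_n(h_n/n!)^{1/n}\le20/k$ for every $k$.
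\end{proof}

\begin{Remark}
We do not know whether a Robinson--Schensted congruence other than the plactic one
can satisfy $h_n\le(n!)^\alpha$ for some $\alpha<1$ and all large $n$.
Theorem~\ref{thm:typical} achieves the optimal exponent $1/2$ only after discarding
$o(n!)$ permutations.
\end{Remark}

\section{The associated Hopf algebras}\label{sec:hopf}

We work over a field of characteristic zero. In the basis $(\mathbf F_\sigma)$ of
$\FQSym$, the product is the shifted shuffle and the coproduct is standardized
deconcatenation. The symmetric form
$\langle\mathbf F_\sigma,\mathbf F_\tau\rangle=\delta_{\sigma^{-1},\tau}$ makes the
product and the coproduct adjoint~\cite{MR95}. By a theorem of Hivert and Nzeutchap
(see \cite[Section~6]{Gir11} and~\cite{Pri13}), the class sums
$\mathbf P_C=\sum_{\sigma\in C}\mathbf F_\sigma$ of a plactic-like congruence span a
Hopf subalgebra $\mathbf H$ of $\FQSym$. If the congruence is finer than the Baxter
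congruence, then $\mathbf H$ contains Giraudo's algebra $\Baxter$.

\begin{Proposition}\label{prop:hopf}
Let $\equiv$ be a Robinson--Schensted congruence. The quotient of $\mathbf H$ by the
radical of the form is a Hopf algebra with a basis $(\mathbf s_\lambda)$ indexed by
the shapes. The element $\mathbf s_\lambda$ is the image of $\mathbf P_C$ for any
class $C\subseteq\lambda$, and
\[
\langle\mathbf s_\lambda,\mathbf s_\mu\rangle=\delta_{\lambda^*,\mu},\qquad
\mathbf s_\lambda\mathbf s_\mu=\sum_\nu c_{\lambda\mu}^\nu\,\mathbf s_\nu,\qquad
\Delta\mathbf s_\nu=\sum_{\lambda,\mu}c_{\lambda^*\mu^*}^{\nu^*}\,
\mathbf s_\lambda\otimes\mathbf s_\mu .
\]
For any classes $C\subseteq\lambda$ and $D\subseteq\mu$, in degrees $m$ and $n$, the
coefficient $c_{\lambda\mu}^\nu$ is the number of classes in $\nu$ whose
restrictions to $[1,m]$ and $[m+1,m+n]$ are $C$ and $D$.
\end{Proposition}

\begin{proof}
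We have $\langle\mathbf P_C,\mathbf P_D\rangle=|C\cap D^{-1}|$, and $D^{-1}$ is an
$\equiv'$-class. By (RS1) and (RS2), this number is $1$ if $*$ exchanges the shapes
of $C$ and $D$, and $0$ otherwise. So the radical is spanned by the differences of
class sums of the same shape. It is a Hopf ideal by adjointness.

The product $\mathbf P_C\mathbf P_D$ is the sum of the $\mathbf F_\pi$ over the
permutations $\pi$ whose two restrictions lie in $C$ and $D$. By (C2) these
permutations form a union of classes, which gives the product rule. The coproduct
rule follows by adjointness.
\end{proof}

For the plactic congruence, the $\mathbf s_\lambda$ are the Schur functions and this
is the Littlewood--Richardson rule. In general, the integer span of the
$\mathbf s_\lambda$ satisfies Zelevinsky's axioms of positivity and
self-adjointness, except that the form is twisted by the involution $*$. Without
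this twist, Zelevinsky's theorem~\cite{Zel81} says that a single primitive basis
element allows only the algebra of symmetric functions. With the twist, there are
uncountably many possibilities.

\begin{Theorem}
There are uncountably many connected graded Hopf algebras, pairwise non-isomorphic
as Hopf algebras with basis, with the following properties. The structure constants
are nonnegative integers. The product and the coproduct are adjoint for a form
whose matrix is that of an involution of the basis. Exactly one basis element is
primitive, and it has degree $1$.
\end{Theorem}

\begin{proof}
Apply Proposition~\ref{prop:hopf} to the congruences of Theorem~\ref{thm:typical}.
Let $\mathbf s$ be the basis element of degree $1$. It is the image of
$\mathbf F_1$, whose $n$-th power is the sum of all $\mathbf F_\sigma$ of degree
$n$. Hence $\mathbf s^n=\sum_\lambda f_\lambda\mathbf s_\lambda$. By adjointness,
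the coefficient of $\mathbf s^{\otimes n}$ in the iterated coproduct of
$\mathbf s_\lambda$ is $f_{\lambda^*}>0$. So $\mathbf s$ is the only primitive basis
element.

These formulas also show that the Hopf algebra with its basis determines the pairs
$(f_\lambda,f_{\lambda^*})$. It thus determines the distribution of
$|\PS(\sigma)|$, which takes the value $f_{\lambda^*}$ on the
$f_\lambda f_{\lambda^*}$ permutations of shape $\lambda$. In particular it
determines $\theta$, so different values of $\theta$ give non-isomorphic algebras
with basis.
\end{proof}

\end{document}
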